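# Boolean Functional Synthesis from SynNNF in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akshay et al. proved that a SynNNF specification of size $s$ with $n$ outputs has a Skolem function vector that can be built in $O(n^2s)$ time and $O(ns)$ space. Evaluating that vector takes $O(ns)$ time. We reduce all three bounds to $O(s)$, with the vector given as a program. As a combinational circuit with cycles, the vector needs $O(s\log^4 s)$ gates. For acyclic circuits we obtain size $O(s)$ under the standard syntactic test for SynNNF, and size $O(s\log n)$ for formulas. We prove that the earlier output-by-output method needs $\Omega(ns/\log s)$ gates, however gates are shared. Finally, we show that SynNNF size equals random-access machine time up to polylogarithmic factors.

## 1. Introduction

A specification $F(X,Y)$ has outputs $X=(x_1,\dots,x_n)$ and inputs $Y=(y_1,\dots,y_m)$. A *Skolem vector* is a map $\Psi$ such that $F(\Psi(y),y)=1$ whenever $F(X,y)$ is satisfiable. We write $s$ for the size of $F$.

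### Previous results

Akshay, Arora, Chakraborty, Krishna, Raghunathan and Shah [1] introduced SynNNF. This normal form contains DNNF [10] and weak DNNF [2]. Their main theorem [1, Theorem 1] constructs a Skolem vector in $O(n^2s)$ time and $O(ns)$ space. The construction uses one copy of $F$ per output. Careful sharing lowers the construction time to $O(ns)$, but the size and evaluation time remain $O(ns)$, which can be quadratic in $s$.

The same paper shows that a specification has polynomial-size Skolem circuits if and only if it has a polynomial-size SynNNF refinement. That equivalence also loses a factor $n$.

Shah, Bansal, Akshay and Chakraborty [3] extended polynomial-time synthesis to a larger class, SAUNF; see also [4]. Their procedure gives size $O(ks)$ for a SAUNF with $k$ leaf sets, which is again $O(ns)$ on SynNNF. Juba and Meel [5] study a different setting, synthesis with NP oracles. To my knowledge, no bound better than $O(ns)$ was known for SynNNF, for either circuits or programs.

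### New results

**Theorem 1 (linear time).** Given $F$ in SynNNF and an input $y$, a deterministic algorithm finds $x$ with $F(x,y)=1$, or reports that none exists, in $O(s)$ time and space. Consequently:

- (a) A Skolem vector can be synthesized in $O(s)$ time, as a program of length $O(s)$ that runs in $O(s)$ time.
- (b) $F$ has a cyclic combinational Skolem circuit with $O(s\log^4 s)$ gates.

Thus finding a solution costs only a constant factor more than checking one by evaluating $F$. Proposition 6 extends the algorithm to SAUNF, with time $O((1+\rho)s)$ for a parameter $\rho\le k$ that is $0$ on SynNNF.

The next theorem keeps the representation used in [1], namely acyclic circuits. It has two parameters.

- $c\le n$ is the number of *conflicts*: outputs that fail the syntactic sufficient test for SynNNF given in [1]. The definition is in Section 4.
- $r\le 2s$ is the sum of $(\text{fan-out}-1)$ over the non-root gates that have an output literal below them. For formulas, $r=0$.

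**Theorem 2 (acyclic circuits).** Every $F$ in SynNNF has acyclic Skolem circuits of size

- (a) $O((c+1)s)$, and
- (b) $O(s\log(2n)+nr)$.

Each can be built within the same bound on time, in (a) given the set of conflicts.

Neither bound is worse than $O(ns)$. The case $c=0$ includes weak DNNF and all 183 compiler outputs that were validated in [1, Section VI].

The construction of [1] first builds a *stepwise circuit*. This is an acyclic fan-in-two circuit on $X,Y$ with outputs $\psi_1,\dots,\psi_n$ such that:

- $\psi_i$ depends syntactically only on $x_1,\dots,x_{i-1}$ and $Y$;
- whenever $x_1,\dots,x_{i-1}$ extends to a solution, so does $x_1,\dots,x_{i-1},\psi_i$.

That approach cannot be improved by more than a logarithmic factor.

**Theorem 3 (lower bound).** For all powers of two $N\ge4$ and $W\ge(\log_2N)^3$, there is an explicit SynNNF with $s=\Theta(NW)$ and $n=\Theta(N\log s)$ for which every stepwise circuit has $\Omega(ns/\log s)$ gates.

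Theorem 1 also has a converse. The *cost* of a program is the maximum of its length, its running time and $n+m$. The notation $\tilde O$ hides polylogarithmic factors.

**Theorem 4 (converse).** Suppose $f:\{0,1\}^m\to\{0,1\}^n$ has a program of cost $T$. Then there is a SynNNF $H(Z,X,Y)$ of size $\tilde O(T)$, with auxiliary outputs $Z$, that has exactly one solution for each $y$. In that solution, $X=f(y)$.

Following [1], $H$ *refines* $R$ if, for every $y$ on which $R$ is satisfiable, $H$ is satisfiable and all its solutions satisfy $R$. Auxiliary outputs are ignored when testing $R$.

**Corollary 5.**

- (a) The least size of a conflict-free SynNNF refining $R$ is within a constant factor of the least size of an acyclic Skolem circuit for $R$.
- (b) The least size of a SynNNF refining $R$, with auxiliary outputs allowed, is within a polylogarithmic factor of the least cost of a Skolem program for $R$.
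- (c) Fix $\alpha\ge1$. Every SynNNF has an acyclic Skolem circuit of size $\tilde O(s^\alpha)$ if and only if every program of cost $T$ has an equivalent acyclic circuit of size $\tilde O(T^\alpha)$.

I do not improve the worst-case size $O(ns)$ for *acyclic* circuits on unrestricted SynNNF. By (c), reaching size $s^{2-\varepsilon}$ there is equivalent to a truly subquadratic simulation of random-access machines by acyclic circuits. I know of no such simulation; see the discussion in [6].

### Sources of the techniques

Running two propagations in lockstep goes back to the 2-SAT algorithm of Even, Itai and Shamir [8]. It is also used to implement the SLUR algorithm [9]. Theorem 2(a) refines top-down model extraction from DNNF [10] with a priority rule. Theorem 2(b) uses edge labels as in tree contraction [11]. Theorem 3 counts subfunctions in the manner of Nečiporuk [12]. Sections 5 and 7 adapt the dynamic routing and read-once memory of Heath, Kolesnikov and Ostrovsky [7] and Heath [6].

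The only imported theorem is Heath's, which is used for Theorem 1(b).

## 2. Preliminaries

An NNF circuit is a rooted DAG with binary $\wedge$- and $\vee$-gates whose leaves are literals. Constants are assumed to have been propagated away; a constant specification is trivial. The size of a circuit is its number of nodes. Unused variables count towards the size, so $s\ge n+m$. Outputs that do not occur are set to $0$ and ignored.

We number the outputs in the order in which they are chosen, which is the reverse of [1]. For a prefix $p\in\{0,1\}^i$, let $F[p;y]$ be the value of the circuit when:

- the literals of $x_1,\dots,x_i$ and $Y$ take their values under $p$ and $y$;
- *both* literals of each later output take the value $1$.

In this notation, $F$ is in **SynNNF** [1, Definitions 2 and 3] if for every $y$ and every $p$ of length less than $n$,

$$F[p;y]=1\ \Longrightarrow\ F[p0;y]=1\ \text{ or }\ F[p1;y]=1. \tag{S}$$

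Call $p$ *extendable* for $y$ if it is a prefix of a solution. The circuit is monotone in its leaves, so an extendable $p$ has $F[p;y]=1$. Hence (S) holds if and only if $F[p;y]=1$ exactly for the extendable prefixes. The Skolem vector of [1] successively sets $x_i=F[p1;y]$, where $p$ is the prefix already chosen.

A *program* runs on a word RAM with a constant number of registers and zero-initialized memory. Words have $O(\log T)$ bits, where $T$ is the cost. Each word operation is computable by a circuit of size polynomial in the word length, as the usual arithmetic and Boolean operations are. The length of a program is measured in words and includes its constant tables.

## 3. Linear-time synthesis

### Proof of Theorem 1

In $O(s)$ time, build the list of parents of each node and the list of leaves of each literal. Evaluate $F$ on the empty prefix and store each node's value as $\mathrm{val}(g)$. If the root is $0$, there is no solution.

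Otherwise run $n$ rounds. Before round $i$ we maintain this invariant: a prefix $p$ of length $i-1$ has been chosen, $\mathrm{val}$ holds the node values in the evaluation $F[p;y]$, and the root has value $1$.

Choosing $x_i=b$ lowers one literal from $1$ to $0$ and raises none. Let $D_b$ be the set of nodes whose value changes as a result. By monotonicity they all change from $1$ to $0$. Put

$$\|D\|=\sum_{g\in D}(1+\text{fan-out}(g)).$$

**Trials.** Trial $b$ computes $D_b$ without modifying $\mathrm{val}$. It uses its own marks and its own list of marked nodes.

1. Mark the leaves of the lowered literal.
2. For each marked node in turn, inspect its parents. Mark an unmarked parent $g$ if $\mathrm{val}(g)=1$ and $g$ evaluates to $0$ when marked children count as $0$ and unmarked children keep their stored values.
3. When the list is exhausted, *succeed* if the root is unmarked, and *fail* otherwise.

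Every marked node lies in $D_b$, by monotonicity and induction on the time of marking.

For the converse, use induction in topological order. A leaf in $D_b$ is marked in step 1. A gate $g\in D_b$ has at least one child in $D_b$, and all such children are eventually marked. When the last of them is processed, $g$ is evaluated on the correct new values. So $g$ is marked by then.

Thus the trial marks exactly $D_b$, and it succeeds if and only if $F[pb;y]=1$. It takes $O(1+\|D_b\|)$ constant-time steps. A mark is stored as the current round number, so old marks never need erasing. The list is reset in constant time.

**A round.** Run trials $0$ and $1$ alternately, one step at a time. If one fails, continue with the other. By (S), at least one can succeed. As soon as a trial $b$ succeeds, abandon the other, choose $x_i=b$, and set $\mathrm{val}$ to $0$ on $D_b$. This restores the invariant. After round $n$ we have a solution.

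**Running time.** The losing trial executes at most one step more than the winning trial. So round $i$ costs $O(1+\|D^{(i)}\|)$, where $D^{(i)}$ is the winner's set. Stored values never rise, so the sets $D^{(1)},\dots,D^{(n)}$ are disjoint. There are at most $2s$ wires, hence

$$\sum_{i=1}^n\bigl(1+\|D^{(i)}\|\bigr)\le n+3s=O(s).$$

The space used is $O(s)$ words. For (a), output this fixed code together with the tables for $F$.

For (b), we use [6, Theorem 1]: a parallel or sequential RAM program with $\Theta(\log L)$-bit words that performs work $W(L)$ on inputs of $L$ words is computed by a cyclic combinational circuit with $O(W(L)\log^4L)$ fan-in-two gates. Such a circuit has cycles in its wiring but no state; every wire value is determined by the input. Apply the theorem to the algorithm above, with $L,W(L)=O(s)$. Then fix the input wires that describe $F$. ∎

### Extension to SAUNF

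A circuit $G$ is in SAUNF [3] with respect to disjoint leaf sets $S_1,\dots,S_k$ if the following hold. Here $G_j$ denotes $G$ with $S_1,\dots,S_j$ replaced by $1$.

- All leaves in $S_j$ carry the same output literal $\ell_j$.
- In $G_{j-1}$, give $S_j$ the value $u$, the other $\ell_j$-leaves the value $0$, and the $\neg\ell_j$-leaves the value $v$. No assignment to the other variables makes the resulting function $h(u,v)$ equal to $u\wedge v$.
- The function computed by $G_k$ does not depend on $X$.

Discard empty sets. Call an output *simple* if, for each of its literals that occurs, the set of all leaves with that literal is one of the $S_j$. Let $\rho$ be the number of sets belonging to non-simple outputs. A SynNNF is a SAUNF with $\rho=0$: list the positive and negative leaf sets of $x_n$, then those of $x_{n-1}$, and so on.

**Proposition 6.** Given such a $G$ of size $s$, its leaf sets and an input $y$, one can find a solution, or report that none exists, in $O((1+\rho)s)$ time.

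*Proof.* Evaluate $G_k$ on any assignment $a$ to $X$. If the result is $0$, there is no solution. Otherwise process $j=k,\dots,1$. Before step $j$ we have $G_j(a,y)=1$ and know all node values. There are three cases.

*The first set encountered for a simple output.* That output does not occur in $G_j$. Make $\ell_j$ true in $a$. No node value changes in passing to $G_{j-1}$.

*The second set of a simple output.* The leaves of both its literals currently have value $1$, so $h(1,1)=1$. Since $h$ is monotone and is not $u\wedge v$, one of the two literals can be lowered. Run one round of Theorem 1.

*Any other set.* Evaluate $G_{j-1}(a,y)$ from scratch. If it is $1$, keep $a$. If it is $0$, then $\ell_j$ is false in $a$, with $h(1,1)=1$ and $h(0,1)=0$. Hence $h(1,0)=1$, and by monotonicity making $\ell_j$ true satisfies $G_{j-1}$. Do so and re-evaluate.

The third case occurs $\rho$ times. Between its occurrences node values only fall, so each intervening stretch costs $O(s)$. ∎

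### The choice of Skolem vector matters

Theorem 1 need not compute the vector of [1], which is the lexicographically largest solution. That vector appears to be harder to evaluate. For input vectors $a_1,\dots,a_n,b_1,\dots,b_n\in\{0,1\}^d$, let

$$u_t=\bigwedge_{i}(\neg x_i\vee\neg a_{it}),\qquad F=\bigvee_j\bigwedge_t(\neg b_{jt}\vee u_t).$$

This circuit has size $O(nd)$. It is in SynNNF because $F[p0;y]=F[p;y]$. Its largest solution is nonzero exactly when some $a_i$ is orthogonal to some $b_j$. Computing that solution in time $O((ns)^{1-\varepsilon})$ would therefore refute the Orthogonal Vectors hypothesis (see [13]).

## 4. Smaller acyclic circuits

### Proof of Theorem 2(a)

Give each node a rank $\tau$:

- a literal of $x_j$ has rank $j$, and an input literal has rank $0$;
- an $\wedge$-gate has the minimum of its children's ranks;
- an $\vee$-gate has the maximum.

Set both literals of every $x_j$ with $j>i$ to $1$ and propagate constants. By induction, the nodes that become the constant $1$ are exactly those with $\tau>i$.

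Call $i$ a *conflict* if, using only nodes of rank at most $i$, there is a path from the root to an $\wedge$-gate $g$, together with paths from $g$ to a leaf $x_i$ and to a leaf $\neg x_i$ that share only $g$. The absence of such paths is the syntactic test stated after Definition 2 of [1].

Suppose we have built circuits for a prefix $p$ of length $k$, and consider any $y$ with $F[p;y]=1$. If $k+1$ is a conflict, set $x_{k+1}=F[p1;y]$. This costs $O(s)$ gates and is correct by (S).

Otherwise let $B=\{k+1,\dots,l\}$ be a maximal run of non-conflicts. We assign all of $B$ with $O(s)$ gates. Evaluate $F[p;y]$, and then *select* nodes and wires from the root downwards:

- The root is selected.
- A selected $\wedge$-gate selects both children.
- A selected $\vee$-gate selects its child of larger rank if that child has value $1$, and its other child otherwise. Ties in rank are broken in a fixed way.

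Every selected node has value $1$. The selection bits cost $O(1)$ gates per wire.

*Claim. For $i\in B$, a leaf $x_i$ and a leaf $\neg x_i$ are never both selected.*

A selected gate of rank greater than $i$ selects only children of rank greater than $i$. For an $\wedge$-gate this is immediate. For an $\vee$-gate, the preferred child has rank greater than $i>k$, so it has value $1$ and is chosen. Therefore a selected path from the root to a leaf of rank $i$ uses only nodes of rank at most $i$.

Suppose selected paths lead to both $x_i$ and $\neg x_i$. Their last common node selects two different children, so it is an $\wedge$-gate. Below it the paths are disjoint. Thus $i$ is a conflict, a contradiction. This proves the claim.

For $i\in B$, let $x_i$ be the OR of the selection bits of the leaves labelled $x_i$. By the claim, every selected leaf still has value $1$ under the longer prefix. Hence so does every selected gate, including the root.

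There are $c$ conflicts and at most $c+1$ runs, so the total size and construction time are $O((c+1)s)$. ∎

### Proof of Theorem 2(b)

We compute $x_i=F[p1;y]$ for all $i$ by divide and conquer.

A *signal* is a constant or an already constructed function of $Y$. A *label* is a pair of signals $(u,v)$, representing the map $z\mapsto u\vee(v\wedge z)$. Conjunction and disjunction with a signal $t$ are the labels $(0,t)$ and $(t,1)$. Labels compose with three gates:

$$(u,v)\circ(u',v')=\bigl(u\vee(v\wedge u'),\ v\wedge v'\bigr).$$

Let $J$ be an interval of output indices. A *$J$-leaf* is a literal of some $x_j$ with $j\in J$. A node is *$J$-live* if it is a $J$-leaf or has one below it. A gate is *$J$-branching* if both its children are $J$-live. Let $\beta_J$ be the number of $J$-branching gates.

When we process $J$, all earlier outputs are available as signals. We hold a *$J$-skeleton*: a circuit on the $J$-leaves whose gates are the $J$-branching gates, with a label on each wire and on the output. It computes $F$ as a function of the $J$-leaves, with earlier outputs given by their signals and both literals of later outputs set to $1$.

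For $J'\subset J$, substitute signals for the leaves outside $J'$ and make one bottom-up pass through the skeleton:

- a gate with no $J'$-live child becomes a signal;
- a gate with one $J'$-live child becomes a label applied to a retained node, by composing labels;
- a gate with two $J'$-live children is retained.

This preserves the computed function and the set of $J'$-leaves below each retained gate. It yields the $J'$-skeleton at cost $O(1+\beta_J)$. The same pass on $F$ gives the first skeleton, for $J=\{1,\dots,n\}$, at cost $O(s)$.

If $J=\{i\}$, evaluate the skeleton at $x_i=1$, $\neg x_i=0$. This gives the required signal $F[p1;y]$. Otherwise split $J$ into halves. Process the first half with the literals of the second set to $1$. Then process the second half using the signals just obtained. The total cost is

$$O\Bigl(s+\sum_J(1+\beta_J)\Bigr),$$

where the sum is over the $2n-1$ intervals of the recursion.

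Let $L$ be the number of $J$-live gates and $o_J$ the number of wires to $J$-leaves. If the root is a gate, there are $L+\beta_J$ wires from $J$-live gates to $J$-live children. Of these, $o_J$ lead to leaves and at most $L-1+r$ lead to gates. Hence $\beta_J\le o_J+r$, which also holds trivially if the root is a leaf.

On each of the $O(\log(2n))$ recursion levels, the numbers $o_J$ sum to at most $2s$. The total is therefore $O(s\log(2n)+nr)$. ∎

## 5. Building SynNNF from a routing network

### Three-valued evaluation

Evaluate circuits over $\wedge,\vee,\neg$ on the values $0<*<1$. Conjunction is minimum, disjunction is maximum, and $\neg *=*$. Replacing an input $*$ by a bit never changes a wire that already has a Boolean value. Write $E(p*,y)$ for the value of $E$ when all outputs after the prefix $p$ are $*$.

**Lemma 7.** Suppose that for every $y$, we have $E(p*,y)=0$ whenever $p$ is non-extendable but all its proper prefixes are extendable. Then pushing negations to the leaves turns $E$ into an equivalent SynNNF of at most twice the size.

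*Proof.* The resulting circuit $F$ has nodes $g^+$ and $g^-$ for each node $g$ of $E$ and its negation. Compare the evaluations $F[p;y]$ and $E(p*,y)$. By induction, $g^+=1$ if and only if $g\ne0$, and $g^-=1$ if and only if $g\ne1$. So $F[p;y]=1$ if and only if $E(p*,y)\ne0$.

An extendable $p$ has $E(p*,y)\ne0$. A non-extendable $p$ has a shortest non-extendable prefix, on which $E$ is already $0$. Thus $F[p;y]=1$ exactly for the extendable prefixes. ∎

### Compaction

A *packet* is a vector of $L$ wires, one of which is its *flag*. It is *active* if its flag is $1$.

**Lemma 8.** For $N$ a power of two, there is a circuit of size $O(NL\log N)$ with $N$ input packets and $N$ output packets that has these properties.

- On Boolean inputs it permutes the packets.
- If the first $t$ flags are Boolean and packet $t$ is the $j$-th active packet, then output $j$ equals packet $t$, including any entries $*$.

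*Proof.* For $N=1$ use wires. Otherwise use two copies for $N/2$ packets, called odd and even.

For $h\le N/2$, compute the parity $\pi_h$ of the first $2h-1$ flags, using a chain of XORs. If $\pi_h=1$, send packet $2h-1$ to position $h$ of the odd copy and packet $2h$ to position $h$ of the even copy. If $\pi_h=0$, do the reverse. These switches use expressions $(\pi\wedge a)\vee(\neg\pi\wedge b)$, which pass three-valued data unchanged when $\pi$ is Boolean. Output $j$ of the odd copy becomes output $2j-1$, and output $j$ of the even copy becomes output $2j$. The size bound and the permutation property follow.

If the first $t$ flags are Boolean, so are $\pi_1,\dots,\pi_{\lceil t/2\rceil}$. Among the first $t$ packets, consider the $j'$-th active one. If it is at position $2h-1$, then $\pi_h\equiv j'\pmod2$. If it is at position $2h$, then $\pi_h\equiv j'-1\pmod 2$. In both cases it enters the odd copy exactly when $j'$ is odd.

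So packet $t$ is the $\lceil j/2\rceil$-th active packet of its copy, and all flags before it in that copy are Boolean. Induction finishes the proof. ∎

### Routing

Now let $N=2^k\ge2$. Each packet consists of a flag, a $k$-bit address and a $w$-bit payload.

**Lemma 9.** There is a circuit of size $O(Nk^2(k+w))$ that takes $N$ packets and produces a bit $\mathrm{ov}$ and a packet $\mathrm{out}_a$ for each address $a$, with these properties.

1. Suppose the input is Boolean and the active addresses are distinct. Then $\mathrm{ov}=0$. The packet $\mathrm{out}_a$ is the active packet addressed to $a$ if there is one, and has flag $0$ otherwise.
2. Suppose packets $1,\dots,t-1$ are Boolean, with distinct active addresses; call those addresses *used*. Suppose packet $t$ is active and its address starts with the Boolean string $u$. All other entries are arbitrary in $\{0,*,1\}$.
   - (i) If every address starting with $u$ is used, then $\mathrm{ov}=1$.
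   - (ii) If $u$ is a full address and is unused, then $\mathrm{out}_u$ equals packet $t$.

*Proof.* For each binary string $v$ of length $d\le k$ we build an array $A_v$ of $N/2^d$ packets. For the empty string, this array is the input.

For $d<k$ and each bit $b$, take a copy of $A_v$. Conjoin each flag with the condition that address bit $d+1$ equals $b$, and apply Lemma 8. Let $A_{vb}$ be the first half of the result. Let $\mathrm{ov}_{vb}$ be the flag of the first packet of the second half.

Finally, let $\mathrm{ov}$ be the OR of all the bits $\mathrm{ov}_{vb}$, and let $\mathrm{out}_a$ be the single packet in $A_a$. Each of the $k$ levels has size $O(Nk(k+w))$.

For property 1, at most $N/2^{|v|}$ active addresses start with any given $v$. By induction on $|v|$, the active packets of $A_v$ are exactly those whose address starts with $v$, and no overflow occurs.

For property 2, follow the nonempty prefixes $v$ of $u$ in order of length. Let $P_v$ be the list of active packets among $1,\dots,t$ whose address starts with $v$. We claim that, until an overflow occurs, the compacted array from which $A_v$ is taken begins with $P_v$.

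Indeed, the parent array begins with packets $1,\dots,t$ at the first level, and with the parent's list at later levels. The new flags of those initial packets are Boolean, so Lemma 8 places $P_v$ first. If $|P_v|>N/2^{|v|}$, then $\mathrm{ov}_v=1$. Otherwise $A_v$ begins with $P_v$ and the induction continues.

In case (i), $u$ is nonempty because $t-1<N$. Also $|P_u|=N/2^{|u|}+1$, so an overflow occurs at or before $u$. In case (ii), all the addresses involved are distinct. No list is then too long, and $A_u$ is packet $t$. ∎

## 6. Proof of Theorem 3

Write $N=2^k$ and $W=2^w$, and let $q=N/2$. The input is an $N\times W$ table of bits $y_{a,c}$. The outputs form $q$ consecutive blocks $(a_j,c_j,b_j)$, consisting of a $k$-bit row address, a $w$-bit column address and one bit. The specification is

$$a_1,\dots,a_q\text{ are distinct},\qquad b_j=y_{a_j,c_j}\ \text{ for all }j.$$

**A small SynNNF.** Feed the router $q$ active packets, with addresses $a_j$ and payloads $(c_j,b_j)$, followed by $q$ zero packets. Let $E$ be the conjunction of $\neg\mathrm{ov}$ and one test for each row $a$: if $\mathrm{out}_a$ is active with payload $(c,b)$, then $b=y_{a,c}$. Each test is a multiplexer with $O(W)$ gates.

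On Boolean inputs with distinct addresses, $E$ is correct by Lemma 9(1). If an address repeats, Lemma 9(2)(i) applied at the first repetition gives $E=0$. So $E$ computes the specification.

Since $q\le N$, the empty prefix is extendable. A shortest non-extendable prefix must end in one of two ways.

- It ends with a bit of some $a_j$, and every completion of that partial address is already used. Then $\mathrm{ov}=1$ by Lemma 9(2)(i).
- It ends with a wrong bit $b_j$. By Lemma 9(2)(ii), the test for row $a_j$ receives the Boolean packet $j$ and evaluates to $0$.

Lemma 7 therefore gives a SynNNF of size $O(NW+Nk^2(k+w))$. As $W\ge k^3$, this is $O(NW)$. There are $NW$ inputs, so $s=\Theta(NW)$. The number of outputs is $n=q(k+w+1)=\Theta(N\log s)$.

**The lower bound.** Take any stepwise circuit. Let $\Gamma_j$ be the set of gates that depend syntactically on a variable of block $j$ and on no later block. These sets are disjoint.

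Fix $j$. Set the first $N/2$ rows of the table to zero, and leave the other $M=NW/2$ entries free. Fix blocks $1,\dots,j-1$ to query distinct zero rows, with answer $0$.

For any $(a_j,c_j)$ in the free half, the resulting prefix is extendable. The circuit's output for $b_j$ must then equal $y_{a_j,c_j}$. This output depends on both the table and block $j$, so it is a gate of $\Gamma_j$.

At most $2|\Gamma_j|$ wires enter $\Gamma_j$ from nodes that are neither in $\Gamma_j$ nor variables of block $j$. With the earlier blocks fixed, their values depend only on the free table entries. Together with $(a_j,c_j)$, these values determine the output for $b_j$. Varying $(a_j,c_j)$ then recovers all $M$ free entries from them. Hence $2|\Gamma_j|\ge M$.

Summing over $j$ gives at least

$$qM/2=N^2W/8=\Omega(ns/\log s)$$

gates. ∎

The bound concerns stepwise circuits, which must handle every extendable prefix. It is not a lower bound on arbitrary Skolem circuits.

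## 7. From programs to SynNNF

### Proof of Theorem 4

Call a circuit *small* if it has $(\log T)^{O(1)}$ gates.

**Step 1: a fixed number of memory accesses.** Start with zero memory. Write the program and the input into it, run $T$ fetch-and-execute cycles (idling after the program halts), and read out the result.

This is a sequence of $O(T)$ accesses, controlled by a state of $O(\log T)$ bits. In each access, a small circuit computes the address from the state. Another computes the new state and the new word from the old state, the old word and at most one predetermined bit of $y$. These circuits may depend on the index of the access. Each bit of $f(y)$ appears in the state at a predetermined time and position.

**Step 2: read-once cells.** Let $\lambda=O(\log T)$ be the address length. Store memory as a binary trie of depth $\lambda$. Each node occupies one cell, holding either two child pointers or a word. A null pointer represents an all-zero subtree. The state holds the root pointer, which is initially null.

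To perform an access, read the $\lambda+1$ records on the path to the address and keep them in the state. For a null pointer, skip the read and use a zero record. Then write updated copies of these records into fresh cells, from leaf to root, and update the root pointer.

The cells reachable from the root pointer always form a tree. The cells just read are no longer in it, so no cell is read twice.

After padding, we have $N=O(T\log T)$ steps, with $N$ a power of two, and states $\sigma_0,\dots,\sigma_N$ of $O(\log^2T)$ bits. The state $\sigma_0$ is constant. Step $t$ works as follows.

- A small circuit computes a flag $e_t$ and a cell index $a_t$ from $\sigma_{t-1}$.
- The reply $z_t$ is the content $d_{a_t}$ of that cell if $e_t=1$, and is zero otherwise.
- A small circuit computes $\sigma_t$ and the content $d_t$ of cell $t$ from $\sigma_{t-1}$, $z_t$ and at most one bit of $y$.

In the true execution, the indices $a_t$ with $e_t=1$ are distinct and satisfy $a_t<t$.

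**Step 3: the specification.** Take $Z=(z_1,\dots,z_N)$ as auxiliary outputs, in this order, followed by $X$. Chain the small circuits to compute all the $\sigma_t,e_t,a_t,d_t$ from $Z$ and $Y$. Identify the $N$ cells with the router's addresses, and feed it the packets $(e_t,a_t,z_t)$. Let $E$ be the conjunction of the following tests, with equalities checked bit by bit.

1. For each $t$: if $e_t=0$, then $z_t=0$.
2. For each cell $a$: if $\mathrm{out}_a$ is active, then its payload equals $d_a$.
3. Each $x_i$ equals its designated state bit.

The circuit $E$ is acyclic and has size $\tilde O(T)$. By Lemma 9(1), it accepts the true replies followed by $f(y)$.

Consider a prefix that agrees with this true string except in its last bit. Set all later outputs to $*$. We show that $E$ evaluates to $0$.

If the wrong bit lies in $X$, all states are Boolean and correct, so test 3 gives $0$.

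Otherwise the wrong bit lies in some $z_t$. The earlier replies are Boolean and correct. Hence so are $e_1,\dots,e_t$, $a_1,\dots,a_t$ and $d_1,\dots,d_{t-1}$. If $e_t=0$, test 1 gives $0$. If $e_t=1$, Lemma 9(2)(ii) delivers packet $t$, with its wrong bit, to $\mathrm{out}_{a_t}$. Since $a_t<t$, the value $d_{a_t}$ is Boolean and correct, so test 2 gives $0$.

Every string other than the true one has a first wrong bit. The true string is therefore the only solution, and the prefixes just considered are exactly the shortest non-extendable ones. Lemma 7 turns $E$ into the required SynNNF. ∎

### Proof of Corollary 5

A Skolem vector for a refinement of $R$ is a Skolem vector for $R$, once auxiliary outputs are dropped.

(a) Theorem 2(a) turns a conflict-free refinement into a Skolem circuit of linear size. Conversely, given a Skolem circuit $(\psi_1,\dots,\psi_n)$, use the refinement from [1], written in NNF:

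$$\bigwedge_i\bigl((x_i\wedge\psi_i)\vee(\neg x_i\wedge\neg\psi_i)\bigr).$$

It has linear size and satisfies (S). The paths from $x_i$ and $\neg x_i$ first meet at an $\vee$-gate, so it has no conflicts.

(b) Theorem 1 gives one direction and Theorem 4 gives the other.

(c) If programs have circuits of size $\tilde O(T^\alpha)$, apply this to the program of Theorem 1. Conversely, given a program of cost $T$ for $f$, take the SynNNF of Theorem 4. Its solution is unique, so any Skolem circuit for it computes $f$. By hypothesis there is such a circuit of size $\tilde O(T^\alpha)$. ∎
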